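\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sm}{\operatorname{sum}}
\newcommand{\body}{\operatorname{body}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\TwoExp}{\textnormal{\textsc{2ExpTime}}}
\newenvironment{proofof}[1]
  {\medskip\noindent\textbf{Proof of #1.}\ }{\qed\medskip}

\title{Weak Termination of the Restricted Chase Is Undecidable for Sticky
Rules and 2ExpTime-Complete for Guarded Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Weak Termination of the Restricted Chase}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{restricted chase} is the standard procedure for reasoning with
existential rules. Whether it stops depends on the order of rule applications.
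For single-head guarded and sticky rules, Gogacz, Marcinkowski, and Pieris
showed how to decide whether \emph{every} order terminates on all databases.
They asked whether one can also decide if every database has \emph{some}
terminating order. In this paper, we answer their question for both classes.
We compile first-order formulas into existential rules with
\emph{annotated} calls. This shows that for single-head sticky rules
the problem is $\Pi^0_2$-complete, and thus as hard as for arbitrary rules.
For guarded and frontier-guarded rules, with one or several head atoms, we
prove that it is \TwoExp-complete.
\end{abstract}

\section{Introduction}

The chase extends a database until it satisfies a given set of existential
rules (also called tuple-generating dependencies). If it stops, the result is a
universal model, on which conjunctive queries can be evaluated directly
\cite{DNR}. The \emph{restricted} chase applies a rule only where the rule is
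violated. Therefore, one order of applications may stop while another runs
forever.

This gives two termination problems for a rule set. It is \emph{strongly
terminating} if all fair derivations from all databases are finite. It is
\emph{weakly terminating} if every database has a derivation that reaches a
model in finitely many steps. (The latter is also known as ``sometimes
termination'' or $\mathrm{CT}_{\forall\exists}$.) So weak termination states
that a suitable strategy makes the chase total. For arbitrary rules, strong
termination is $\Pi^1_1$-complete \cite{CGLT} and weak termination is
$\Pi^0_2$-complete \cite{GO}.

For this reason, research has focused on the two main classes with decidable
query answering, \emph{guarded} rules \cite{CGK} and \emph{sticky} rules
\cite{CGP12}. Termination of the oblivious chase, where the order is
irrelevant, is decidable for both \cite{CGP15,CP}. For the restricted chase,
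Lecl\`ere, Mugnier, Thomazo, and Ulliana \cite{LMTU} decided strong and weak
termination of \emph{linear single-head} rules, which have one body atom and
one head atom. Gogacz, Marcinkowski, and Pieris \cite{GMP} decided strong
termination of single-head guarded and sticky rules, and they posed weak
termination for these classes as an open problem. Later, strong termination was
decided for linear rules with several head atoms \cite{GLMO}. A specially
constructed class with decidable query answering but undecidable chase
termination was given in \cite{LM}.

In this paper, we solve the problem of \cite{GMP}. The two classes turn out to
behave differently.
\begin{itemize}
\item For single-head sticky rules, weak termination is $\Pi^0_2$-complete
  (Thm.~\ref{thm:sticky}).
\item For guarded and for frontier-guarded rules with arbitrary heads, it is
  \TwoExp-complete. Hardness already holds for single-head guarded rules
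  (Thm.~\ref{thm:guarded}).
\end{itemize}

Our rules for the first result resemble the
\emph{annotated dependency pairs (ADPs)} that
Kassing, Vartanyan, and Giesl \cite{KVG} use for relative termination of term
rewriting. There, one chooses which calls in a right-hand side are annotated.
All calls may be executed, but only the annotated ones count towards
non-termination. In \cite{KVG} this is a device for analyzing a given system.
We show that sticky rules can \emph{implement} a similar device, such that the
order of the
chase steps determines the annotations. This lets the chase evaluate
first-order formulas, although the rules have neither negation nor general
joins. The second result is proved by a separate argument that decomposes
derivations into trees.

\medskip\noindent
\textbf{Structure:} Sect.~\ref{sec:chase} defines the restricted chase.
Sect.~\ref{sec:adp} recalls ADPs and explains the obstacles that we have to
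overcome. We introduce our annotated rules in Sect.~\ref{sec:ann} and use them
for sticky rules in Sect.~\ref{sec:sticky}. Guarded rules are treated in
Sect.~\ref{sec:guarded}, and Sect.~\ref{sec:concl} compares the results with
earlier ones. The proofs are given in App.~\ref{app}.

\section{The Restricted Chase}\label{sec:chase}

An \emph{element} is a constant or a null. An \emph{instance} $I$ is a finite
set of atoms over elements, and $\dom(I)$ is the set of its elements. A
\emph{database} is an instance without nulls. A \emph{rule} has the form
$B \to \exists \bar z.\,H$, where the \emph{body} $B$ and the \emph{head} $H$
are non-empty conjunctions of atoms over variables, and $\bar z$ lists the
variables that occur only in $H$. The variables shared by $B$ and $H$ form the
\emph{frontier}. The rule is a \emph{Datalog rule} if $\bar z$ is empty, and
\emph{existential} otherwise. It is \emph{single-head} if $H$ is one atom. Rule
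sets $\Sigma$ are finite.

A \emph{trigger} on $I$ is a rule together with a substitution $h$ of its body
variables such that $h(B) \subseteq I$. It is \emph{satisfied} if $h$ can be
extended to map $H$ into $I$, and \emph{active} otherwise. \emph{Applying} it
adds $h(H)$ to $I$, where the variables $\bar z$ become fresh nulls. A
\emph{derivation} is a finite sequence of applications of active triggers. It
is \emph{terminating} if its result is a \emph{model}, i.e., has no active
trigger.

\begin{definition}[Weak Termination]
$\Sigma$ is \emph{weakly terminating on} a database $D$ if there is a
terminating derivation from $D$. It is \emph{weakly terminating} if this holds
for every $D$.
\end{definition}

\begin{example}[cf.\ \cite{GLMO}]
Consider $\pr R(x,y) \to \exists z.\,\pr R(y,z)$ and
$\pr R(x,y) \to \pr R(y,y)$. If one always applies the first rule to an atom
before the second one, then the chase of $\{\pr R(a,b)\}$ never stops. But the
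rule set is weakly terminating, since applying the second rule exhaustively
turns every database into a model.
\end{example}

A rule is \emph{guarded} if one body atom contains all body variables, and
\emph{frontier-guarded} \cite{BLMS} if one body atom contains the frontier. For
a set of single-head rules, the \emph{marked} body variables are defined
inductively \cite{CGP12,GMP}. A body variable $x$ of a rule with head
$R(\bar t)$ is marked if it does not occur in $\bar t$. It is also marked if
some rule has a body atom $R(\bar t')$ with marked variables at all positions
where $\bar t$ has $x$. The set is \emph{sticky} if no marked variable occurs
twice in a body.

In our reductions, rules may contain one constant $0$. Such a rule is
\emph{join-free} if no variable occurs twice in its body. To remove the
constant, let $\Sigma^\circ$ result from $\Sigma$ by giving every predicate a
new first argument, filling it with a new variable $c$ in all atoms of each
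rule, and replacing $0$ by $c$.

\begin{lemma}[Removing the Constant]\label{lem:const}
$\Sigma^\circ$ is weakly terminating iff $\Sigma$ is. Moreover, $\Sigma$ is
weakly terminating on $D$ iff $\Sigma^\circ$ is weakly terminating on
$\{R(0,\bar a) \mid R(\bar a) \in D\}$. If $\Sigma$ is single-head and
join-free, then $\Sigma^\circ$ is single-head and sticky. If $\Sigma$ is
guarded, then so is $\Sigma^\circ$.
\end{lemma}

A \emph{query} $q$ is a finite set of atoms over elements and variables. It is
\emph{over} a set $A$ if all its elements belong to $A$. It \emph{holds} in $I$
(written $I \models q$) if some substitution of its variables maps it into $I$.
An instance $I$ \emph{entails} a query over $\dom(I)$ if the query holds after
finitely many applications of triggers, active or not. This coincides with
logical entailment from $I$ and $\Sigma$. We use two standard consequences of
the universality of the chase \cite{DNR}.
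\begin{description}
\item[(E1)] Applying triggers to $I$ does not change which queries over
  $\dom(I)$ are entailed. Entailment of $q$ is preserved by homomorphisms that
  fix the elements of $q$ and of $\Sigma$.
\item[(E2)] Any finitely many queries entailed by $I$ hold together in the
  result of some derivation from $I$.
\end{description}

\section{Annotated Dependency Pairs and Weak Termination}\label{sec:adp}

We first recall the mechanism of \cite{KVG} for comparison and then turn to our
problem.

\subsection{Annotations in Term Rewriting}

Ordinary dependency pairs \cite{AG} extract the calls from the right-hand side
$r$ of a rewrite rule. An ADP keeps $r$ intact and annotates some of its calls.
Let $\flat(r)$ denote $r$ without annotations. Three features of ADPs matter
here.
\begin{enumerate}
\item A rule gives rise to several ADPs, so one can choose which calls to
  annotate. In \cite{KVG}, one call is chosen for a main rule and two for a
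  base rule.
\item A step at an annotated call inserts the annotations of $r$. A step at any
  other call is still possible, but it inserts $\flat(r)$.
\item Only steps at annotated calls count towards an infinite chain.
\end{enumerate}
Our rules have analogues of these three features of \cite{KVG}.

\subsection{Obstacles for Sticky Rules}

A natural reduction would let the chase make guesses and would punish a wrong
guess by an infinite derivation. This cannot work. Every intermediate instance
becomes a database when its nulls are renamed to constants. So in a weakly
terminating rule set, \emph{every} derivation can be extended to a terminating
one. Hence, a wrong guess may only cost another attempt.

A second obstacle is that in a sticky rule set, an element used in a join
occurs in all atoms derived from that join. So an unbounded sequence of
attempts cannot keep joining on new elements. Finally, rule bodies are
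monotone, so they cannot state that two elements differ.

Our annotations solve all three problems. We give each call an extra argument. The
call is annotated iff this argument differs from $0$, so $\flat$ corresponds to
replacing the argument by $0$. The chase has to execute the calls for
\emph{all} possible guesses, but it only has to annotate one of them. A failing
call causes a new attempt only if it is annotated. Equality and inequality are
tested by the check whether a trigger is satisfied. The only remaining joins
are on the variable $c$ of Lemma~\ref{lem:const}.

\section{Annotated Rules for First-Order Formulas}\label{sec:ann}

Fix a finite set of \emph{data predicates}. A \emph{range} $G$ is either $\top$
or an atom $R(\bar y)$ with a data predicate $R$ and pairwise distinct new
variables $\bar y$. (For $\top$, the tuple $\bar y$ is empty.) We consider
formulas of the forms
\[
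 t_1 = t_2, \qquad t_1 \neq t_2, \qquad
 \bigwedge_{i=1}^k \forall G_i.\,\varphi_i, \qquad
 \bigvee_{i=1}^k \exists G_i.\,\varphi_i ,
\]
where $k \geq 1$ and $t_1,t_2$ are variables or $0$. In an instance $I$, a
quantifier with range $R(\bar y)$ runs through the tuples $\bar b$ with
$R(\bar b) \in I$. The range $\top$ yields ordinary conjunction and
disjunction. Up to equivalence, these formulas are closed under negation.

Let $\Phi$ be a closed formula. Different occurrences of a subformula are
treated as different subformulas. For each subformula $\varphi$, let $\bar x$
list all variables bound above $\varphi$, from the outside in. An atom
$\pr C_\varphi(w,\bar a)$ is a \emph{call}, which asks the chase to verify
$\varphi(\bar a)$.

\begin{definition}[Annotated Rules]\label{def:eval}
$\Eval(\Phi)$ has the following rules for each subformula $\varphi$. If
$\varphi = \bigwedge_i \forall G_i.\,\varphi_i$, where $G_i$ has the variables
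$\bar y_i$, then for all $i$:
\begin{align}
 \pr C_\varphi(w,\bar x) \wedge G_i &\to \pr C_{\varphi_i}(w,\bar x,\bar y_i)
 \label{r:all}
\end{align}
If $\varphi = \bigvee_i \exists G_i.\,\varphi_i$, then for all $i$ and $j$,
with new variables $\bar y'$:
\begin{align}
 \pr C_\varphi(w,\bar x) \wedge G_i
   &\to \exists v.\,\pr K_{\varphi,i}(w,\bar x,\bar y_i,v) \label{r:pick}\\
 \pr K_{\varphi,j}(w,\bar x,\bar y',v) \wedge G_i
   &\to \pr K_{\varphi,i}(w,\bar x,\bar y_i,0) \label{r:rest}\\
 \pr K_{\varphi,i}(w,\bar x,\bar y_i,v)
   &\to \pr C_{\varphi_i}(v,\bar x,\bar y_i) \label{r:call}
\end{align}
If $\varphi$ is $t_1 = t_2$:
\begin{align}
 \pr C_\varphi(w,\bar x) &\to \pr E_\varphi(w,\bar x,t_1,0) \label{r:e1}\\
 \pr C_\varphi(w,\bar x) &\to \exists v.\,\pr E_\varphi(w,\bar x,t_2,v)
   \label{r:e2}\\
 \pr E_\varphi(w,\bar x,p,v) &\to \pr C_\Phi(v) \label{r:e3}
\end{align}
If $\varphi$ is $t_1 \neq t_2$:
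\begin{align}
 \pr C_\varphi(w,\bar x) &\to \pr T_\varphi(w,\bar x,t_1,0) \label{r:n1}\\
 \pr T_\varphi(w,\bar x,p,z) &\to \exists v.\,\pr T_\varphi(w,\bar x,t_2,v)
   \label{r:n2}\\
 \pr T_\varphi(w,\bar x,p,z) &\to \exists v.\,\pr L_\varphi(w,\bar x,z,v)
   \label{r:n3}\\
 \pr L_\varphi(w,\bar x,z,v) &\to \pr L_\varphi(w,\bar x,0,0) \label{r:n4}\\
 \pr L_\varphi(w,\bar x,0,v) &\to \pr C_\Phi(v) \label{r:n5}
\end{align}
In addition, for each of the existential rules $\rho$ above, $\Eval(\Phi)$
contains the Datalog rule $\flat(\rho)$ in which $w$ and $v$ are replaced by
$0$.
\end{definition}

Atoms with the predicates $\pr C,\pr K,\pr E,\pr T,\pr L$ are \emph{control
atoms}. The first argument of a control atom is its \emph{tag}, and the atom is
\emph{annotated} if its tag is not $0$. All rules are single-head and
join-free.

Due to the rules $\flat(\rho)$, calls without annotation can be executed
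without creating nulls. For an annotated disjunction, the chase must use
\eqref{r:pick} once, which selects an annotated subcall. Afterwards,
\eqref{r:rest} can satisfy all other triggers of \eqref{r:pick}.

For an equation, \eqref{r:e1} satisfies \eqref{r:e2} iff the equation is true.
Otherwise, a fresh null starts a new attempt via \eqref{r:e3}. For an
inequation, \eqref{r:n2} can create a null iff the inequation is true. Only
then can the chase pass through \eqref{r:n3} with $z \neq 0$, and thereby reach
\eqref{r:n4} without starting a new attempt via \eqref{r:n5}.

\begin{example}\label{ex:run}
Let $\Phi = \exists \pr{In}(x).\,\varphi$, where $\varphi$ is $x \neq 0$. From
$\{\pr C_\Phi(a),\pr{In}(0),\pr{In}(b)\}$, the chase can create
\begin{gather*}
 \pr K(a,b,v),\ \ \pr K(a,0,0),\ \ \pr C_\varphi(v,b),\\
 \pr T(v,b,b,0),\ \ \pr T(v,b,0,z),\ \ \pr L(v,b,z,u),\ \ \pr L(v,b,0,0)
\end{gather*}
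with nulls $v,z,u$, and Datalog rules then produce a model. Without
$\pr{In}(b)$, it is forced to create $\pr K(a,0,v)$, $\pr C_\varphi(v,0)$,
$\pr T(v,0,0,0)$, $\pr L(v,0,0,u)$, and $\pr C_\Phi(u)$. Then the same happens
for $u$, and so on.
\end{example}

The second part of Ex.~\ref{ex:run} corresponds to an infinite chain of ADPs.
Such a chain is unavoidable whenever $\Phi$ is false.

\begin{lemma}[Soundness of Annotated Rules]\label{lem:sound}
Let $\Sigma$ consist of $\Eval(\Phi)$ and of rules without control atoms in
their heads. Let the only control atom of $D$ be $\pr C_\Phi(a)$ with
$a \neq 0$. If a terminating derivation from $D$ has the result $I$ and every
data predicate is non-empty in $I$, then $\Phi$ is true in $I$.
\end{lemma}

\section{Weak Termination of Sticky Rules}\label{sec:sticky}

Now we let the chase guess a finite structure, which the annotated rules then
verify. Let $\psi$ be a relational first-order sentence with equality whose
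signature contains a unary symbol $P$. Let $U$ be a new unary symbol, which
will denote the universe. The data predicates are the unary predicates
$\pr{In}$ and $\pr{Dom}$, and a predicate $\widehat R$ of arity $m+2$ for each
$m$-ary symbol $R$ that belongs to the signature of $\psi$ or is $U$. The
\emph{generator} consists of the rules
\begin{align}
 \pr C_\Phi(w) &\to \exists v.\,\pr{Next}(w,v) \label{g:start}\\
 \pr{Dom}(x) &\to \exists v.\,\pr{Next}(x,v) \label{g:next}\\
 \pr{Dom}(s) \wedge \pr{Dom}(x_1) \wedge \dots \wedge \pr{Dom}(x_m)
   &\to \exists v.\,\widehat R(s,x_1,\dots,x_m,v), \label{g:rel}
\end{align}
their \emph{twins}, in which $v$ is replaced by $0$, and the rules
\begin{equation}\label{g:dl}
 \pr{Next}(x,y) \to \pr{Dom}(y), \qquad \pr{In}(x) \to \pr{Dom}(x), \qquad
 \pr C_\Phi(w) \to \pr{In}(0).
\end{equation}
Applying a twin first prevents the creation of a null. So the chase can create
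as many elements as it wants, and it can select the tuples of $\widehat R$ that
end in a null. Each element $s$ describes a structure, via the formulas
\[
 R_s(\bar x) \;=\; \exists \widehat R(s',\bar y,z).\;
   s' = s \wedge \bar y = \bar x \wedge z \neq 0 .
\]
Let $\psi_s$ result from $\psi$ by replacing each $R$ by $R_s$ and restricting
all quantifiers to those $x$ in $\pr{Dom}$ that satisfy $U_s(x)$. Let $\Phi$ be
the negation normal form of
\begin{multline*}
 \exists \pr{Dom}(s).\;\Bigl(\psi_s \;\wedge\;
   \bigl(\exists \pr{Dom}(x).\,U_s(x)\bigr) \;\wedge{}\\
 \forall \pr{Dom}(x).\,\bigl((U_s(x) \wedge P_s(x)) \leftrightarrow
   \exists \pr{In}(y).\,(y = x \wedge y \neq 0)\bigr)\Bigr).
\end{multline*}
Let $\Sigma_\psi$ consist of $\Eval(\Phi)$ and the generator. The
\emph{inputs} of a database $D$ are the elements $b \neq 0$ with
$\pr{In}(b) \in D$. For distinct constants $a,b_1,\dots,b_n \neq 0$, let
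$D_n = \{\pr C_\Phi(a),\pr{In}(b_1),\dots,\pr{In}(b_n)\}$.

\begin{theorem}[Termination Criterion for $\Sigma_\psi$]\label{thm:crit}
For every $n \in \mathbb N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ has a finite model in which $P$ has exactly $n$ elements.
\item[(b)] $\Sigma_\psi$ is weakly terminating on every database with exactly
  $n$ inputs.
\item[(c)] $\Sigma_\psi$ is weakly terminating on $D_n$.
\end{enumerate}
\end{theorem}

The databases in (b) may contain arbitrary control atoms, including attempts
that are bound to fail. The proof shows that these cause only finitely many new
attempts. The new attempts have fresh tags, so all of them can be carried out
correctly. Together with Trakhtenbrot's encoding of Turing machines, we obtain
our first main result.

\begin{theorem}[Sticky Rules]\label{thm:sticky}
Weak termination of single-head sticky rule sets is $\Pi^0_2$-complete.
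Moreover, there is a fixed single-head sticky rule set for which weak
termination on a given database is $\Sigma^0_1$-complete.
\end{theorem}

\section{Weak Termination of Guarded Rules}\label{sec:guarded}

Rules \eqref{r:all}--\eqref{r:rest} combine a fresh tag with arbitrary data
atoms. Guarded rules cannot do this, and we now show that this makes the
problem decidable. In this section, $\Sigma$ is a frontier-guarded rule set of
size $n$ without constants.

\subsection{Summaries}

We use a variant of the ``types'' that are common for guarded rules
\cite{CGK}. A \emph{pattern} is a query obtained from a non-empty subset of a
body or of a head by replacing some variables by elements. If $|A| \leq n$,
then there are $2^{O(n \log n)}$ patterns over $A$. The \emph{summary}
$\sm_A(I)$ is the set of patterns over $A$ that hold in $I$. We also read it as
an instance, by replacing the variables of each pattern by fresh elements of
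its own.

\begin{lemma}[Summaries]\label{lem:sum}
Let $q$ be a pattern, and let every element of $I$ that occurs in $J$ or in $q$
belong to $A$.
\begin{enumerate}
\item[(a)] We have $I \cup J \models q$ iff $\sm_A(I) \cup J \models q$.
\item[(b)] Let $K \supseteq J$ satisfy all patterns of $\sm_A(I)$. Then
  $I \cup J \models q$ implies $K \models q$.
\end{enumerate}
\end{lemma}

For the restricted chase, we also need to know \emph{when} a pattern becomes
true. In a \emph{timed} instance, each atom has a time from $\mathbb Q$, and in
a union it gets the smaller of its times. We write $I^{\leq t}$ and $I^{<t}$
for the atoms up to and before time $t$. In the summary of a timed instance
$I$, each pattern $q$ gets the least $t$ with $I^{\leq t} \models q$. Thus
$\sm_A(I)^{\leq t} = \sm_A(I^{\leq t})$, and likewise for $<$. So
Lemma~\ref{lem:sum} can be used at each time.

\subsection{Pieces and Profiles}

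The effect of a trigger only depends on the frontier. A \emph{request} $\pi$ is
a rule together with an assignment of elements to its frontier. Let $A(\pi)$ be
the set of these elements, and let $\body(\pi)$ and $\head(\pi)$ be the
resulting patterns. The request is \emph{active} in $I$ if
$I \models \body(\pi)$ and $I \not\models \head(\pi)$. By frontier-guardedness,
$I \models \body(\pi)$ implies that one atom of $I$ contains all of $A(\pi)$.

\begin{definition}[Piece]
A \emph{piece} for $\pi$ is a finite tree. Each node $v$ has a request
$\pi_v$, a time $\tau_v$, and an instance $X_v$ of time $\tau_v$, obtained from
$\head(\pi_v)$ by replacing its variables by new nulls of its own. The root has
the request $\pi$. Siblings have different requests, and each child $u$ of $v$
satisfies $\tau_u > \tau_v$ and $A(\pi_u) \subseteq \dom(X_v)$. We use the same
letter $J$ for the piece and for the union of all $X_v$.

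A \emph{context} is a timed instance $O$ without the new nulls of the piece.
Let $O_v$ be the union of $O$ and all $X_u$ with $u$ outside the subtree of
$v$. The piece is \emph{valid} in $O$ if for all $v$,
\[
 O_v^{<\tau_v} \models \body(\pi_v) \quad\text{and}\quad
 O_v^{\leq \tau_v} \not\models \head(\pi_v).
\]
It is \emph{complete} in $O$ if it is valid and no request $\pi'$ with
$A(\pi') \subseteq \dom(X_v)$ for some $v$ is active in $O \cup J$.
\end{definition}

The subtree of $v$ shares only elements of $A(\pi_v)$ with $O_v$. By
Lemma~\ref{lem:sum}(a), validity and completeness therefore depend on $O$ only
through $\sm_{A(\pi)}(O)$.

\begin{definition}[Profile]
Let $J$ be a piece for $\pi$ that is valid in $O$, and let $A = A(\pi)$. Then
$(\pi,S,N) = (\pi,\sm_A(O),\sm_A(J))$ is a \emph{profile}. A profile is
\emph{complete} if it arises from some complete piece. It is \emph{closed} if
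every pattern over $A$ that is entailed by $S$ holds in $S \cup N$. A profile
$(\pi,S,N')$ \emph{extends} $(\pi,S,N)$ if $(N')^{\leq T} = N$, where $T$ is
the greatest time in $S$ and $N$.
\end{definition}

So a profile records in which order a piece receives information ($S$) and
provides information ($N$). It is closed if nothing more can be learned about
$A$. The following criterion no longer quantifies over databases.

\begin{theorem}[Profile Criterion]\label{thm:profile}
$\Sigma$ is weakly terminating iff every closed profile is extended by a
complete profile.
\end{theorem}

\subsection{Complexity}

Up to renaming elements and changing times in an order-preserving way, there
are doubly exponentially many profiles. Both the profiles and the complete
profiles can be computed as least fixpoints. This yields our second main
result.

\begin{theorem}[Guarded Rules]\label{thm:guarded}
Weak termination of frontier-guarded rule sets is in \TwoExp. It is
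\TwoExp-hard already for single-head guarded rule sets. Both bounds also hold
for weak termination on a database that is part of the input.
\end{theorem}

\section{Comparison and Conclusion}\label{sec:concl}

We determined the exact complexity of weak termination for guarded and for
sticky rules. The following table compares our results (in bold) with the
earlier ones. Its first three rows refer to single-head rules, but our upper
bound for guarded rules holds for arbitrary heads.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & strong termination & weak termination\\
\hline
linear & decidable \cite{LMTU} & decidable \cite{LMTU}\\
guarded & decidable \cite{GMP} & \textbf{2ExpTime-complete}\\
sticky & decidable \cite{GMP} & \textbf{\boldmath$\Pi^0_2$-complete}\\
arbitrary & $\Pi^1_1$-complete \cite{CGLT} & $\Pi^0_2$-complete \cite{GO}\\
\hline
\end{tabular}
\end{center}

For arbitrary rules, strong termination is the harder problem. For single-head
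sticky rules, the opposite is true.

Our rules $\flat(\rho)$ and our twins satisfy existential quantifiers by one
special element. This is related to the \emph{emergency brake} of Kr\"otzsch,
Marx, and Rudolph \cite{KMR}, who also exploit the satisfaction check of the
restricted chase for computation. The annotations add a brake that acts on all
calls except the selected one and that needs no joins.

Our results do not settle strong termination of sticky rules with several head
atoms. Our reductions also use predicates of unbounded arity, so it would be
interesting to study weak termination over binary signatures.

\appendix
\section{Appendix}\label{app}

This appendix contains the proofs, in the order of the statements.

\begin{proofof}{Lemma~\ref{lem:const}}
The \emph{$a$-slice} of an instance consists of its atoms with first argument
$a$. A trigger of $\Sigma^\circ$ that maps $c$ to $a$ reads, tests, and extends
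only the $a$-slice. On this slice, $\Sigma^\circ$ behaves like $\Sigma$ with
$a$ in the role of $0$. Since bodies are non-empty, empty slices remain empty.
So a database has a terminating derivation iff each of its finitely many
non-empty slices has one. Up to renaming constants, the slices are exactly the
databases for $\Sigma$. This proves the first two claims.

The variable $c$ is the first argument of every head atom and of every body
atom. By induction on the marking, it is never marked. If $\Sigma$ is
join-free, then no other variable is repeated in a body. Finally, guards remain
guards, since every atom contains $c$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:sound}}
Call a null \emph{younger} than an element $w$ if $w$ is a constant or was
created earlier. We prove the following claim by induction on $\varphi$.
\begin{quote}
If $\pr C_\varphi(w,\bar a) \in I$, $w \neq 0$, and $\varphi(\bar a)$ is false
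in $I$, then $\pr C_\Phi(v) \in I$ for some null $v$ that is younger than $w$.
\end{quote}
Recall that $I$ is a model and that $D$ has no $\pr K$-, $\pr E$-, $\pr T$-, or
$\pr L$-atoms. The rules $\flat(\rho)$ create no atoms with tag $w$.

If $\varphi = \bigwedge_i \forall G_i.\,\varphi_i$, then
$\varphi_i(\bar a,\bar b)$ is false for some $i$ and some $\bar b$ in the range
$G_i$. By \eqref{r:all}, $I$ contains $\pr C_{\varphi_i}(w,\bar a,\bar b)$, and
the induction hypothesis applies.

Let $\varphi = \bigvee_i \exists G_i.\,\varphi_i$. The ranges are non-empty. So
by \eqref{r:pick}, $I$ contains an atom $\pr K_{\varphi,i}(w,\bar a,\bar b,v)$
for some $i,\bar b,v$. Consider the first such atom in the derivation. It
cannot come from \eqref{r:rest}, which needs an earlier one. So it comes from
\eqref{r:pick}. Hence, $\bar b$ is in the range $G_i$ and $v$ is a null younger
than $w$. By \eqref{r:call}, $I$ contains $\pr C_{\varphi_i}(v,\bar a,\bar b)$.
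As $\varphi_i(\bar a,\bar b)$ is false, the induction hypothesis applies.

In the remaining cases, let $b_1,b_2$ be the values of $t_1,t_2$. If $\varphi$
is $t_1 = t_2$, then $b_1 \neq b_2$. By \eqref{r:e2}, $I$ contains an atom
$\pr E_\varphi(w,\bar a,b_2,v)$. It cannot come from \eqref{r:e1}, so $v$ is a
null younger than $w$. Rule \eqref{r:e3} gives $\pr C_\Phi(v) \in I$.

If $\varphi$ is $t_1 \neq t_2$, then $b_1 = b_2$. By \eqref{r:n1}, there is an
atom $\pr T_\varphi(w,\bar a,\cdot,\cdot)$ in $I$. The first one cannot come
from \eqref{r:n2}, so it is $\pr T_\varphi(w,\bar a,b_1,0)$. This atom
satisfies all triggers of \eqref{r:n2} for $w,\bar a$. Hence, it remains the
only one. By \eqref{r:n3}, there is an atom
$\pr L_\varphi(w,\bar a,\cdot,\cdot)$ in $I$. The first one cannot come from
\eqref{r:n4}. So it is $\pr L_\varphi(w,\bar a,0,v)$ for a null $v$ younger
than $w$, and \eqref{r:n5} gives $\pr C_\Phi(v) \in I$.

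This proves the claim. If $\Phi$ were false in $I$, then starting with
$\pr C_\Phi(a)$, the claim would yield infinitely many nulls in the finite
instance $I$.
\end{proofof}

For Thm.~\ref{thm:crit}, we need an auxiliary lemma. Every body in
$\Sigma_\psi$ has at most one control atom. The \emph{tag of a trigger} is the
tag of the image of this atom, if there is one. A trigger is \emph{postponed}
if this image is $\pr C_\Phi(v)$ for a null $v$.

\begin{lemma}[Finishing Old Attempts]\label{lem:close}
Every derivation with $\Sigma_\psi$ from a database $D$ can be extended such
that only postponed triggers remain active. The extension uses neither
postponed triggers nor the existential rules \eqref{g:start}--\eqref{g:rel}.
\end{lemma}

\begin{proof}
Let $I$ be the result of the given derivation. We apply active triggers that
are not postponed for as long as possible, and we prefer Datalog rules. Then
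\eqref{g:start}--\eqref{g:rel} are never used, because their twins satisfy them
first. Each step adds an atom, so it suffices to show that only finitely many
atoms arise.

All new $\pr{Next}$-atoms end in $0$, and the only possible new $\pr{In}$-atom
is $\pr{In}(0)$. So all data atoms have their arguments in
$\dom(I) \cup \{0\}$, and there are finitely many of them. Only finitely many
calls $\pr C_\Phi(w)$ are used, since $w$ must be $0$ or a constant of $D$.

Now we descend through the subformulas. Suppose that finitely many calls of
$\varphi$ are used. Every $\pr K$-, $\pr E$-, $\pr T$-, or $\pr L$-atom of
$\varphi$ starts with a tuple $(w,\bar a)$ that stems from such a call or from
$I$. For each of these finitely many tuples, there are at most two new
$\pr K_{\varphi,i}$-atoms per tuple in the range $G_i$. There are at most three
new $\pr E_\varphi$-atoms and three new $\pr T_\varphi$-atoms. Besides
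$\pr L_\varphi(w,\bar a,0,0)$, there are at most two new $\pr L_\varphi$-atoms
per $\pr T_\varphi$-atom. Hence, the rules of $\varphi$ create finitely many
atoms, and in particular finitely many calls of its direct subformulas.

So there are finitely many control atoms, and thus also finitely many
$\pr{Next}$-atoms. \qed
\end{proof}

\begin{proofof}{Thm.~\ref{thm:crit}}
Clearly, (b) implies (c).

\smallskip\noindent
\underline{(c) implies (a)}: Let $I$ be the result of a terminating derivation
from $D_n$. In $I$, the predicate $\pr{In}$ holds exactly for
$0,b_1,\dots,b_n$, and $\pr{Dom}$ holds for all these elements. By the twins of
\eqref{g:rel}, every $\widehat R$ is non-empty. So $\Phi$ is true in $I$ by
Lemma~\ref{lem:sound}. A witness $s$ for $\Phi$ describes a finite model of
$\psi$ with $P = \{b_1,\dots,b_n\}$.

\smallskip\noindent
\underline{(a) implies (b)}: Let $D$ have $n$ inputs. We build a terminating
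derivation in four phases. A Datalog step is skipped if its head is already
present.

\emph{Phase 1.} Apply Lemma~\ref{lem:close}. If there is no atom
$\pr C_\Phi(v)$ with a null $v$ afterwards, then we have reached a model. So
assume that there is such an atom $\pr C_\Phi(v_0)$.

A null $v$ in an atom $\pr C_\Phi(v)$ was created as the last argument of an
$\pr E$- or $\pr L$-atom. Only \eqref{r:e3} and \eqref{r:n5} copy this
argument. So as long as no postponed trigger is applied, $v$ occurs in no
further atom.

\emph{Phase 2.} In particular, there is no atom $\pr{Next}(v_0,\cdot)$. So we
can apply \eqref{g:start} to $v_0$, which creates a null $s$, and then add
$\pr{Dom}(s)$. By alternating \eqref{g:next} on the newest null with
\eqref{g:dl}, we put as many further nulls into $\pr{Dom}$ as we need. The
inputs of $D$ are in $\pr{Dom}$ since Phase 1.

By (a), there is a finite model $\mathfrak M$ of $\psi$ in which $P$ is the set
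of inputs and all other elements are among the new nulls. Let
$U^{\mathfrak M}$ be its universe. For every symbol $R$ (including $U$) and
every $\bar b \in R^{\mathfrak M}$, we apply \eqref{g:rel} to $s,\bar b$. These
triggers are active since $s$ is new. Then we add $\pr{In}(0)$ by \eqref{g:dl}
and apply Lemma~\ref{lem:close} again.

Let $I_2$ be the result. It has an atom $\widehat R(s,\bar b,z)$ with
$z \neq 0$ iff $\bar b \in R^{\mathfrak M}$. Hence, $\Phi$ is true in $I_2$.
Moreover, $I_2$ contains $\pr{In}(0)$, $\pr{Dom}(0)$, and $\pr{Next}(0,0)$. Let
$W$ be the set of nulls $v$ with $\pr C_\Phi(v) \in I_2$. No postponed trigger
of $\Eval(\Phi)$ has been applied. So for $v \in W$, the only atom with tag $v$
is $\pr C_\Phi(v)$. The remaining phases will not add data atoms.

\emph{Phase 3.} For each $v \in W$, we add $\pr{Next}(v,0)$ and then
\emph{solve} the call $\pr C_\Phi(v)$. A call $\pr C_\varphi(w,\bar a)$ where
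$\varphi(\bar a)$ is true is solved by recursion on $\varphi$:
\begin{itemize}
\item For a conjunction, apply \eqref{r:all} for all $i$ and all tuples in
  $G_i$. All resulting calls are true. Solve each of them.
\item For a disjunction, choose $i$ and $\bar b$ in $G_i$ such that
  $\varphi_i(\bar a,\bar b)$ is true. Apply \eqref{r:pick} to them, which
  creates a null $u$. Then apply \eqref{r:rest} and \eqref{r:call} exhaustively
  for $w,\bar a$. This satisfies all triggers of \eqref{r:pick} for $w,\bar a$.
  It creates the call $\pr C_{\varphi_i}(u,\bar a,\bar b)$, which we solve, and
  calls with tag $0$.
\item For an equation, apply \eqref{r:e1}. This satisfies \eqref{r:e2}. Then
  \eqref{r:e3} yields $\pr C_\Phi(0)$.
\item For an inequation with the values $b_1 \neq b_2$, apply
  \eqref{r:n1}--\eqref{r:n5} in this order to obtain
  \[
   \pr T_\varphi(w,\bar a,b_1,0),\ \ \pr T_\varphi(w,\bar a,b_2,z),\ \
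   \pr L_\varphi(w,\bar a,z,u),\ \ \pr L_\varphi(w,\bar a,0,0),\ \
   \pr C_\Phi(0)
  \]
  with nulls $z,u$. The fourth atom satisfies the trigger of \eqref{r:n3} on
  the first. Rule \eqref{r:n5} does not match the third atom, as $z \neq 0$.
\end{itemize}
The recursion meets each triple $(\varphi,w,\bar a)$ at most once. Its tag $w$
is in $W$ or was created in this phase. So when we start to solve a call, there
is no $\pr K$-, $\pr E$-, $\pr T$-, or $\pr L$-atom of $\varphi$ that begins
with $w,\bar a$. Hence, the existential triggers used above are active.

We claim that afterwards, all active triggers have the tag $0$. For tags in $W$
and tags created in this phase, the case analysis has dealt with all triggers
of $\Eval(\Phi)$. The generator triggers with these tags are satisfied by
$\pr{Next}(v,0)$ and $\pr{In}(0)$. For any other tag different from $0$, no
atom has been added. So its triggers already existed on $I_2$, where they were
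not postponed and thus satisfied. The only new triggers without tag are on the
atoms $\pr{Next}(v,0)$, and they are satisfied by $\pr{Dom}(0)$.

\emph{Phase 4.} Apply active Datalog triggers exhaustively. We show by
induction that every added atom is a control atom with tag $0$, and that it
ends in $0$ unless it is a call. As long as this holds, all active triggers
have the tag $0$. They do not belong to the generator, because
$\pr{Next}(0,0)$ and $\pr{In}(0)$ are present. Their control atoms are not in
$I_2$, since otherwise they would have been active on $I_2$ without being
postponed. In Phase 3, the only new atoms with tag $0$ were calls. So whenever
\eqref{r:call}, \eqref{r:e3}, or \eqref{r:n5} is applied, its body atom stems
from Phase 4 and ends in $0$, and the new call has the tag $0$. All other
Datalog rules of $\Eval(\Phi)$ keep the tag and create a call or an atom that
ends in $0$.

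At the end, the existential triggers with tag $0$ are satisfied as well, due to
the rules $\flat(\rho)$ and the twins. So we have reached a model.
\end{proofof}

\begin{proofof}{Thm.~\ref{thm:sticky}}
One can check whether a finite sequence of steps is a terminating derivation.
This gives both upper bounds.

From a Turing machine $M$, one can compute a relational sentence $\psi_M$ such
that $M$ halts on the input $1^n$ iff $\psi_M$ has a finite model with
$|P| = n$. This is the sentence from the proof of Trakhtenbrot's theorem
\cite[Ch.~9]{Lib}. It describes a halting computation whose time points and
tape cells are indexed by a finite linear order. We only change the initial
configuration: $P$ is an initial segment of the order, and exactly the cells in
$P$ initially contain~$1$.

The rules of $\Sigma_{\psi_M}$ are single-head and join-free. By
Lemma~\ref{lem:const} and Thm.~\ref{thm:crit}, $\Sigma_{\psi_M}^\circ$ is
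single-head and sticky, and it is weakly terminating iff $M$ halts on all
inputs $1^n$. The latter problem is $\Pi^0_2$-complete. For the second claim,
fix an $M$ whose halting set is $\Sigma^0_1$-complete, and use the databases
that correspond to $D_n$ in Lemma~\ref{lem:const}.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:sum}}
If an instance satisfies all patterns of $\sm_A(I)$, then $\sm_A(I)$ maps into
it by a homomorphism that only moves the fresh elements. This proves the ``if''
direction of (a), and it shows that (b) follows from (a).

For ``only if'', let $h$ map $q$ into $I \cup J$. Let $q_1$ consist of the
atoms that are mapped into $I$, so that all other atoms are mapped into $J$. We
can assume $q_1 \neq \emptyset$. In $q_1$, replace each variable $x$ with
$h(x) \in A$ by $h(x)$. The result is a pattern over $A$ that holds in $I$. Its
remaining variables are mapped to $\dom(I) \setminus A$, and thus not into
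$\dom(J)$. So they do not occur in $q \setminus q_1$, and we can redirect them
to the copy of this pattern in $\sm_A(I)$.
\end{proofof}

For the last two theorems, we relate pieces to derivations. A \emph{forest}
over a database $D$ consists of pieces $J_1,\dots,J_d$ for different requests
$\pi_j$ with $A_j = A(\pi_j) \subseteq \dom(D)$. The atoms of $D$ have the time
$0$, and all nodes have positive times. Each $J_j$ must be valid in its
context $D \cup \bigcup_{i \neq j} J_i$. The \emph{result} of the forest is
$D \cup \bigcup_j J_j$.

\begin{lemma}[Forests]\label{lem:forest}
The results of derivations from $D$ are exactly the results of forests over
$D$.
\end{lemma}

\begin{proof}
Given a derivation, turn its $i$-th step into a node $v$ with time $i$. Some
atom that is present before this step contains $A(\pi_v)$. If this atom is in
$D$, then $v$ becomes a root. Otherwise, $v$ becomes a child of the step that
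created the atom. No request is applied twice. Both $O_v^{<i}$ and
$O_v^{\leq i}$ are the instance before step $i$, so all pieces are valid.

Conversely, apply the nodes of a forest in the order of their times, breaking
ties arbitrarily. The instance before the application of $v$ lies between
$O_v^{<\tau_v}$ and $O_v^{\leq\tau_v}$. So $\pi_v$ is active and the nulls of
$v$ are fresh. \qed
\end{proof}

\begin{proofof}{Thm.~\ref{thm:profile}}
\underline{Only if}: Let $(\pi,S,N)$ be a closed profile that arises from a
piece $J$, and let $A = A(\pi)$. Then $J$ is valid in $S$. In particular,
$S \cup J$ is obtained from $S$ by applying triggers. We regard $S \cup J$ as a
database and take a terminating derivation from it.

We split its $i$-th instance into two parts $Q_i$ and $J_i$, starting with
$Q_0 = S$ and $J_0 = J$. The frontier elements of the next step lie in one atom
of $Q_i$ or of $J_i$, and we add the output of the step to that part. So $Q_i$
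and $J_i$ share only elements of $A$. Every pattern over $A$ that holds in
$Q_i$ is entailed by $S$. By closedness, it holds in $S \cup N$ and thus in
$S \cup J$. So by Lemma~\ref{lem:sum}(b), for all patterns $q$ over
$\dom(J_i)$,
\begin{equation}\label{eq:inside}
 Q_i \cup J_i \models q \quad\text{iff}\quad S \cup J_i \models q .
\end{equation}
We attach each step that extends $J_i$ to the piece, as a child of a node $v$
such that $X_v$ contains the atom with its frontier elements. These nodes get
increasing times that exceed all times in $S$ and $J$. By \eqref{eq:inside},
the resulting piece is valid in $S$. Since the derivation ends in a model,
\eqref{eq:inside} also shows that it is complete. Its profile extends
$(\pi,S,N)$.

\smallskip\noindent
\underline{If}: Let $D$ be a database. There are finitely many patterns over
$\dom(D)$. By (E2) and Lemma~\ref{lem:forest}, there is a forest
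$J_1,\dots,J_d$ over $D$ whose result $K$ satisfies all those that $D$ entails.
Let $(\pi_j,S_j,N_j)$ be the profile of $J_j$ in its context. It is closed:
By (E1), a pattern over $A_j$ that is entailed by $S_j$ is entailed by $K$, and
hence by $D$. So it holds in $K$, and by Lemma~\ref{lem:sum}(a) it holds in
$S_j \cup N_j$.

By assumption, there are complete pieces $J'_j$ whose profiles extend these
profiles. We choose their nulls to be new and disjoint. Let $T_j$ be the
greatest time in $S_j$ and $N_j$, and let $T$ be the greatest time in $K$. By
an order-preserving change that fixes all times up to $T_j$, we move all later
times of $J'_j$ above $T$. Let $J''_j$ consist of the nodes of $J'_j$ with time
at most $T$. It has the summary $N_j$, and it is valid in every context with
the summary $S_j$. By Lemma~\ref{lem:sum}(a), replacing each $J_i$ by $J''_i$
does not change the summaries of the contexts. So $J''_1,\dots,J''_d$ is a
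forest over $D$. For the same reason, its result $K'$ satisfies the same
patterns over $\dom(D)$ as $K$. By Lemma~\ref{lem:forest}, $K'$ is the result
of a derivation from $D$.

We continue this derivation with the remaining nodes of $J'_1$ in the order of
their times, then with those of $J'_2$, and so on. Consider an instance $L$
reached in this way, and let $L_j$ be the part of $J'_j$ applied so far. The
instance $D \cup \bigcup_{i \neq j} L_i$ shares only elements of $A_j$ with
$L_j$. Every pattern over $A_j$ that holds in it is entailed by $D$, and thus
holds in $K'$. So by Lemma~\ref{lem:sum}(b), for all patterns $q$ over
$\dom(L_j)$,
\begin{equation}\label{eq:indep}
 L \models q \quad\text{iff}\quad K' \cup L_j \models q .
\end{equation}
Now $K' \cup L_j$ is the union of $L_j$ and the context of $J''_j$. This
context has the summary $S_j$ and no times above $T$. By validity of $J'_j$,
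the request of its next node is active in $K' \cup L_j$. By \eqref{eq:indep},
it is active in $L$. So we indeed obtain a derivation.

Let $L$ be its result, and let $L \models \body(\pi')$. If
$A(\pi') \subseteq \dom(D)$, then $D$ entails $\head(\pi')$, which therefore
holds in $K'$. Otherwise, $A(\pi') \subseteq \dom(X_v)$ for a node $v$ of some
$J'_j$. Then $\pi'$ is not active, by \eqref{eq:indep} and completeness of
$J'_j$. So $L$ is a model.
\end{proofof}

\begin{proofof}{Thm.~\ref{thm:guarded}}
\underline{Upper bound}: Consider the following inference. Take a request $\pi$
with $A = A(\pi)$, a timed summary $S$ over $A$, and a time $\tau$. Let $X$ be
$\head(\pi)$ with new nulls and time $\tau$. Take triples $(\pi_j,S_j,N_j)$ for
$1 \leq j \leq d$, where $d \geq 0$, the $\pi_j$ are different,
$A(\pi_j) \subseteq \dom(X)$, and all times in the $N_j$ exceed $\tau$. If
\[
 S^{<\tau} \models \body(\pi), \quad S^{\leq\tau} \not\models \head(\pi), \quad
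 S_j = \sm_{A(\pi_j)}\Bigl(S \cup X \cup \bigcup_{i \neq j} N_i\Bigr)
 \text{ for all } j,
\]
then infer $(\pi,\,S,\,\sm_A(X \cup \bigcup_j N_j))$.

The profiles form the least set that is closed under this inference. Indeed, a
piece is valid iff the two conditions for its root hold and each subtree at a
child $u$ of the root is valid in $O_u$. By Lemma~\ref{lem:sum}(a), the
summaries of these contexts and of the whole piece can be computed with the
subtrees replaced by their summaries. So every profile is inferred, by
induction on the height of the piece. Conversely, given pieces for the
premises, we rename their new nulls apart and attach them to a new root. This
yields a valid piece with the inferred profile. In the same way, the complete
profiles are obtained if we require in addition that no request over $\dom(X)$
is active in $S \cup X \cup \bigcup_j N_j$.

We have $|\dom(X)| \leq n$ and thus $d \leq n^{n+1}$. So an inference mentions
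only $m = 2^{O(n \log n)}$ timed patterns. Only the order of their times
matters, so we can take the times from $\{1,\dots,m+1\}$. Hence, up to renaming
elements and changing times, there are doubly exponentially many inferences.
Each can be checked in exponential time, since patterns have at most $n$
variables and the instances have exponential size. So both fixpoints can be
computed in doubly exponential time.

Next, let $D$ be a database. By Lemma~\ref{lem:sum}(a), forests over $D$
correspond to families of profiles $(\pi_j,S_j,N_j)$ for different requests
over $\dom(D)$, with positive times in $N_j$ and
$S_j = \sm_{A(\pi_j)}(D \cup \bigcup_{i \neq j} N_i)$. By (E2) and
Lemma~\ref{lem:forest}, $D$ entails a pattern $q$ over $\dom(D)$ iff
$D \cup \bigcup_j N_j \models q$ for some such family. Similarly, $D$ has a
terminating derivation iff there is such a family of complete profiles where no
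request over $\dom(D)$ is active in $D \cup \bigcup_j N_j$.

A family has at most $n\,(|\dom(D)|+1)^n$ members. So these tests take doubly
exponential time, even if $D$ is exponentially larger than the input. This
settles the problem for a given database. For $D = S$, it lets us test whether
a profile $(\pi,S,N)$ is closed. Thus, the criterion of Thm.~\ref{thm:profile}
can be checked in doubly exponential time.

\smallskip\noindent
\underline{Lower bound}: As in \cite{CGP15}, we reduce from query entailment.
It is \TwoExp-hard to decide whether a database $D_0$ and a set $\Sigma_0$ of
single-head guarded rules entail a nullary atom $\pr{Goal}$
\cite{CGK}.\footnote{This normal form is no restriction. A head with several
atoms is split by an auxiliary predicate that holds all its variables,
constants in rules are passed along as extra arguments of all predicates, and
an atomic query $\alpha$ is replaced by the rule $\alpha \to \pr{Goal}$.}
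Let $\bar x$ contain one variable for each constant of $D_0$. Using new
predicates, let $\Sigma_1$ extend $\Sigma_0$ by
\begin{gather*}
 \pr{Start} \to \exists \bar x.\,\pr{Init}(\bar x), \qquad
 \pr{Start} \to \exists x,y.\,\pr{Succ}(x,y),\\
 \pr{Succ}(x,y) \to \exists z.\,\pr{Succ}(y,z),
\end{gather*}
and by a rule $\pr{Init}(\bar x) \to \alpha$ for each $\alpha \in D_0$, with
the constants replaced by their variables. Let $\Sigma$ extend $\Sigma_1$ by
$R(\bar y) \to \pr{Start}$ for each predicate $R$, and by
$B \wedge \pr{Goal} \to H[\bar z/0]$ for each existential rule
$B \to \exists \bar z.\,H$ of $\Sigma_1$. All rules are single-head and
guarded.

Suppose that $D_0$ and $\Sigma_0$ entail $\pr{Goal}$. A database without
predicates of $\Sigma$ is already a model. Every other database entails
$\pr{Start}$ and hence $\pr{Goal}$. By (E2), some derivation produces
$\pr{Goal}$. Then applying the Datalog rules exhaustively yields a model. So
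$\Sigma$ is weakly terminating.

Otherwise, consider any derivation from $\{\pr{Start}\}$. Until $\pr{Goal}$
appears, all atoms over the original predicates are derived by $\Sigma_0$ from
a copy of $D_0$. So $\pr{Goal}$ never appears. Hence, the $\pr{Succ}$-atoms are
absent or form a finite path whose last element has no successor. In both cases
a trigger is active. So $\Sigma$ is not weakly terminating on
$\{\pr{Start}\}$. Lemma~\ref{lem:const} now gives both lower bounds.
\end{proofof}

\end{document}
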